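\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[The single-commutator theorem]{An elementary proof of the single-commutator theorem in real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Commutator, simple $C^*$-algebra, real rank zero, comparison of projections}
\subjclass[2020]{Primary 46L05; Secondary 47B47}

\begin{abstract}
Consider a simple unital $C^*$-algebra of real rank zero that has a tracial state and strict comparison of projections.
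We give a short, self-contained proof that each element annihilated by all tracial states is a single commutator.
This was shown by Cui and Ma when the trace is unique or the stable rank is one, and our proof needs neither assumption.
The same argument gives their description of the commutators in a simple unital purely infinite $C^*$-algebra.
No earlier theorem on sums of commutators is used.
\end{abstract}

\maketitle

\section{Introduction}

Which elements of an algebra can be written as a \emph{commutator} $[A,B]=AB-BA$?
For complex matrices the trace is the only obstruction, as Shoda \cite{Shoda} showed.
Wintner \cite{Wintner} and Wielandt \cite{Wielandt} found that a nonzero scalar is never a commutator in a unital normed algebra, and Brown and Pearcy \cite{BP-65} gave the full answer for operators on Hilbert space.
The analogue of Shoda's theorem for type $\mathrm{II}_1$ factors is due to Wen, Fang, and Yao \cite{WFY}.

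For $C^*$-algebras, most results concern sums of commutators and descend from the work of Fack \cite{Fack} and Thomsen \cite{Thomsen}.
In a simple unital algebra with real rank zero and strict comparison of projections, two commutators suffice for each trace-zero element if the trace is unique (Marcoux \cite{Marcoux}) or if the algebra is separable and has stable rank one (Kaftal, Ng, and Zhang \cite{KNZ}).
Pop \cite{Pop} treated algebras without traces, and Ng and Robert \cite{NR} treated pure algebras whose $2$-quasitraces are traces.
Recently, Cui and Ma \cite{CM} passed from two commutators to one by means of a similarity.
Their proof takes the two-commutator theorems of \cite{KNZ,Marcoux,Pop} as input and uses model theory to remove separability.
The theorem of \cite{KNZ} rests in turn on Lin's embedding theorem \cite{Lin}, which supplies an AH subalgebra with the same $K$-theory, and on Thomsen's estimates for homogeneous algebras.
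Our purpose is to prove the theorems of Cui and Ma without any of these results.

In what follows, $\cA$ is a unital $C^*$-algebra, $I$ is its identity, $\cT(\cA)$ is its set of tracial states, and $\mathfrak c(\cA)$ is its set of commutators.
We put
\begin{equation*}
	\cA_0=\{T\in\cA\colon \tau(T)=0\text{ for all }\tau\in\cT(\cA)\},
\end{equation*}
so that $\cA_0=\cA$ if there are no tracial states.
We consider the following condition on all projections $P,Q\in\cA$ with $Q\ne0$:
\begin{equation}\label{eq C}
	\text{if }\tau(P)<\tau(Q)\text{ for every }\tau\in\cT(\cA),\text{ then }P\precsim Q.
\end{equation}
When $\cA$ is simple and $\cT(\cA)\ne\emptyset$, this is \emph{strict comparison of projections}.
When $\cT(\cA)=\emptyset$, it says that $P\precsim Q$ whenever $Q\neq 0$.
The results are as follows.

\begin{theorem}\label{thm trace}
If a simple unital $C^*$-algebra $\cA$ of real rank zero has a tracial state and strict comparison of projections, then $\mathfrak c(\cA)=\cA_0$.
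\end{theorem}

\begin{theorem}\label{thm traceless}
The commutators in a simple unital purely infinite $C^*$-algebra are exactly $0$ and the nonscalar elements.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CM}, except that the first is stated there for algebras with a unique trace or stable rank one.
They cover, for example, the UHF, irrational rotation, and Cuntz algebras.

The main simplification is Lemma~\ref{lem rounding}.
We round a multiple of a self-adjoint element to an element with integer spectrum and apply \eqref{eq C} twice.
The entries of the resulting partial isometry give commutators that approximate the element.
This handles all traces at once and works equally well if there are none.
Fack's telescoping argument turns the approximation into an exact sum of boundedly many commutators.
The bound is large, but this costs nothing, because the similarities of Cui and Ma can be arranged to absorb any fixed number of commutators.
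The intermediate reduction to two commutators therefore disappears as well.

\section{Proofs}

We use the following standard facts from \cite{BP-91}.
Real rank zero is equivalent to the density of the self-adjoint elements of finite spectrum among all self-adjoint elements, and it passes to corners and matrix algebras.

Let $\cV(\cA)$ be the semigroup of Murray--von Neumann classes $\cl P$ of projections in matrix algebras over $\cA$, where $x\leqslant y$ means that $x+z=y$ for some $z$.
Each decomposition of $\cl P$ as a finite sum comes from an orthogonal decomposition of $P$.
A tracial state $\tau$ defines an additive function on $\cV(\cA)$ by $\tau(\cl P)=\sum_i\tau(P_{ii})$.

Our first lemma is \cite[Lemma 2.2]{Marcoux}, and its idea goes back to Rosenblum \cite{Rosenblum}.

\begin{lemma}\label{lem diagonal}
Let $P_0,\dots,P_n$ be projections in $\cA$ with sum $I$, and let $S\in\cA$.
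If $P_jSP_j\in\mathfrak c(P_j\cA P_j)$ for all $j$, then $S\in\mathfrak c(\cA)$.
\end{lemma}

\begin{proof}
Write $P_jSP_j=[A_j,B_{jj}]$ in $P_j\cA P_j$.
Fix $\lambda>2\max_j\|A_j\|$ and put $A=\sum_j(A_j+j\lambda P_j)$.
For $i\ne j$, the operator
\begin{equation*}
	Z\mapsto[A,Z]=(i-j)\lambda Z+A_iZ-ZA_j
\end{equation*}
on $P_i\cA P_j$ is invertible by the Neumann series.
Hence $P_iSP_j=[A,B_{ij}]$ for some $B_{ij}$, and $S=[A,\sum_{i,j}B_{ij}]$.
\end{proof}

The facts about projections that we need are due to Zhang \cite{Zhang-Riesz,Zhang-91}.
Their proofs are short, so we supply them.

\begin{lemma}\label{lem projections}
Suppose that $\cA$ is simple and has real rank zero.
\begin{enumerate}
\item If $x\leqslant y_1+y_2$ in $\cV(\cA)$, then $x=x_1+x_2$ with $x_i\leqslant y_i$.
\item If $q\in\cV(\cA)$ is nonzero, then each $x\in\cV(\cA)$ is a finite sum of elements $\leqslant q$.
\item If $\cA$ is infinite-dimensional and $P\in\cA$ is a nonzero projection, then $2y\leqslant\cl P\leqslant3y$ for some nonzero $y\in\cV(\cA)$.
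\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Represent $x,y_1,y_2$ by projections $P,Q_1,Q_2\in M_k(\cA)$ with $Q_1Q_2=0$ and $P\leqslant Q_1+Q_2$.
Take a self-adjoint $H\in PM_k(\cA)P$ of finite spectrum with $\delta:=\|H-PQ_1P\|<\frac12$.
Let $P_1$ be its spectral projection for $[\frac12,\infty)$, and let $P_2=P-P_1$.
Then $P_iQ_iP_i\geqslant(\frac12-\delta)P_i$ for $i=1,2$.
The partial isometry $Q_iP_i(P_iQ_iP_i)^{-1/2}$, with the inverse taken in the corner of $P_i$, shows that $P_i\precsim Q_i$.

$(2)$ Simplicity gives $x\leqslant kq$ for some $k$.
Apply $(1)$ repeatedly.

$(3)$ If $P\cA P=\mathbb CP$, then $(2)$ makes $I$ a finite sum of projections equivalent to $P$, and $\cA$ is finite-dimensional.
So $P\cA P$ contains a projection other than $0$ and $P$, and $\cl P=a+b$ with $a,b\ne0$.
By $(2)$, some nonzero $q$ lies below both $a$ and $b$.
Write $\cl P=2q+z$.

We claim that $z=2w+r$ for some $w$ and some $r\leqslant q$.
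By $(2)$, it is enough to check that this form is preserved when we add an element $s\leqslant q$.
Write $q=r+r'$.
By $(1)$, we have $s=s_1+s_2$ and $r=s_1+t$ with $s_2\leqslant r'$.
Then
\begin{equation*}
	2w+r+s=2(w+s_1)+(t+s_2),\qquad t+s_2\leqslant r+r'=q,
\end{equation*}
as required.
Now $\cl P=2(q+w)+r$ with $r\leqslant q$, so $y=q+w$ works.
\end{proof}

The next proposition passes from $N$ commutators in a corner to one commutator in $\cA$.
The invertible off-diagonal block and the two similarities are adapted from \cite[Lemmas 2.1, 2.2, and 2.5]{CM}; see Fillmore \cite{Fillmore} and Borobia \cite{Borobia} for scalar matrices.
The idea of spreading several commutators along the diagonal comes from Marcoux \cite{Marcoux}.

\begin{proposition}\label{prop N-to-1}
Suppose that $\cA$ is simple and has real rank zero.
Assume that under each nonzero projection there are, for some $N\geqslant1$, mutually orthogonal and equivalent nonzero projections $P_1,\dots,P_N$ such that each element of $P_1\cA P_1\cap\cA_0$ is a sum of $N$ commutators in $P_1\cA P_1$.
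Then $\mathfrak c(\cA)$ contains every nonscalar $T\in\cA_0$.
\end{proposition}

\begin{proof}
The center of $\cA$ is $\mathbb CI$ and the projections span a dense subspace, so $T$ fails to commute with some projection $F$.
After possibly exchanging $F$ and $I-F$, we have $G:=FT(I-F)\ne0$.
Take a self-adjoint element of $F\cA F$ with finite spectrum at distance less than $\frac12\|G\|^2$ from $GG^*$, and let $E$ be its spectral projection for $[\frac12\|G\|^2,\infty)$.
Then $0\ne E\leqslant F$ and $EGG^*E\geqslant\varepsilon E$ for some $\varepsilon>0$.

Choose $P_1,\dots,P_N\leqslant E$ as in the hypothesis.
Taking the inverse in $P_1\cA P_1$, put
\begin{equation*}
	U_0=P_1G,\qquad W_0=U_0^*(U_0U_0^*)^{-1},\qquad P_0=W_0U_0.
\end{equation*}
Then $P_0$ is a projection under $I-F$, and
\begin{equation}\label{eq pivot}
	P_1TP_0=U_0,\qquad P_1TW_0=P_1.
\end{equation}
By Lemma~\ref{lem projections}(2), we can extend $P_0,\dots,P_N$ to projections $P_0,\dots,P_n$ with sum $I$ and $P_j\precsim P_1$.
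For $j\geqslant1$, choose $U_j$ with $U_j^*U_j=P_j$ and $U_jU_j^*\leqslant P_1$, and put $W_j=U_j^*$.
We take $U_1=P_1$ and arrange that $U_jU_j^*=P_1$ for $1\leqslant j\leqslant N$.
Thus
\begin{equation*}
	U_j\in P_1\cA P_j,\qquad W_j\in P_j\cA P_1,\qquad W_jU_j=P_j\qquad(0\leqslant j\leqslant n).
\end{equation*}

The element
\begin{equation*}
	X=W_0\sum_{j\geqslant2}(U_j-P_1TP_j)\in P_0\cA(I-P_0-P_1)
\end{equation*}
has square zero, so $T'=(I-X)T(I+X)$ is similar to $T$.
By \eqref{eq pivot},
\begin{equation*}
	P_1T'P_j=P_1TP_j+P_1TXP_j=U_j\qquad(j\ne1).
\end{equation*}
Let $D=\sum_{j=0}^nU_jT'W_j\in P_1\cA P_1$.
Every tracial state of $\cA$ satisfies $\tau(D)=\tau(T')=\tau(T)=0$.
Hence $D=C_1+\dots+C_N$ with $C_j\in\mathfrak c(P_1\cA P_1)$.
Set $C_j=0$ for $j=0$ and $j>N$, so that $U_jW_jC_j=C_j$ for all $j$.

The element
\begin{equation*}
	Y=\sum_{j\ne1}(P_jT'W_j-W_jC_j)\in(I-P_1)\cA P_1
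\end{equation*}
also has square zero, so $S=(I-Y)T'(I+Y)$ is similar to $T$.
Its diagonal blocks are
\begin{align*}
	P_jSP_j&=P_jT'P_j-(P_jT'W_j-W_jC_j)U_j=W_jC_jU_j\qquad(j\ne1),\\
	P_1SP_1&=P_1T'P_1+\sum_{j\ne1}(U_jT'W_j-C_j)=C_1.
\end{align*}
For $1\leqslant j\leqslant N$, the map $Z\mapsto W_jZU_j$ is an isomorphism of $P_1\cA P_1$ onto $P_j\cA P_j$, so $P_jSP_j\in\mathfrak c(P_j\cA P_j)$.
The other diagonal blocks vanish.
By Lemma~\ref{lem diagonal}, $S$ is a commutator, and hence so is $T$.
\end{proof}

We come to the rounding lemma, the only place where comparison is used.

\begin{lemma}\label{lem rounding}
Suppose that $\cA$ is simple, has real rank zero, and satisfies \eqref{eq C}.
Let $E\in\cA$ be a nonzero projection with $14\cl E\leqslant\cl I$.
For each self-adjoint contraction $H\in E\cA E\cap\cA_0$, there are contractions $V_1,\dots,V_{128}\in E\cA E$ with
\begin{equation*}
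	\Big\|7H-\sum_{i=1}^{128}[V_i^*,V_i]\Big\|\leqslant2.
\end{equation*}
\end{lemma}

\begin{proof}
We have $0\leqslant7(H+E)\leqslant14E$.
Approximate $7(H+E)$ to within less than $\frac12$ by a self-adjoint element of $E\cA E$ with finite spectrum, and round each eigenvalue to a nearest integer.
This gives a self-adjoint $R\in E\cA E$ with spectrum in $\{0,1,\dots,14\}$ and
\begin{equation*}
	\|7(H+E)-R\|<1.
\end{equation*}
Write $R=R_1+\dots+R_{14}$, where $R_j$ is the spectral projection of $R$ for $[j,\infty)$, and put $r=\sum_j\cl{R_j}\leqslant14\cl E$.
For each $\tau\in\cT(\cA)$ we have $\tau(H)=0$ and, by simplicity, $\tau(E)>0$.
Therefore
\begin{equation*}
	6\tau(E)<\tau(r)<8\tau(E).
\end{equation*}
Every class below $14\cl E$ is represented in $\cA$, so \eqref{eq C} applies to such classes.
The upper bound gives $r+s=8\cl E$ for some $s$.
The lower bound gives $\tau(s)<2\tau(E)$ for all $\tau$, and hence $s\leqslant2\cl E$.
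Thus $s$ is the class of a projection $S\in M_2(E\cA E)$.

The equation $r+s=8\cl E$ provides an $8\times16$ matrix $V=(V_{ij})$ over $E\cA E$ such that
\begin{equation*}
	V^*V=R_1\oplus\dots\oplus R_{14}\oplus S,\qquad VV^*=E\otimes I_8.
\end{equation*}
Its $128$ entries are contractions.
Summing the diagonal entries of both products gives $\sum_{i,j}[V_{ij}^*,V_{ij}]=R+S_{11}+S_{22}-8E$, that is,
\begin{equation*}
	7H-\sum_{i,j}[V_{ij}^*,V_{ij}]=\big(7(H+E)-R\big)+\big(E-S_{11}-S_{22}\big).
\end{equation*}
Since $0\leqslant S_{11}+S_{22}\leqslant2E$, both terms on the right are contractions.
\end{proof}

To remove the error, we use the telescoping method of Fack \cite{Fack}; compare \cite[Section 2]{NR}.
Rounding multiplies the norm by at most $\frac27$, while moving the error to a new corner multiplies it by at most $3$.

\begin{proposition}\label{prop bounded}
Let $\cA$ and $E$ be as in Lemma~\ref{lem rounding}, with $\cA$ infinite-dimensional.
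Then each element of $E\cA E\cap\cA_0$ is a sum of $786$ commutators in $E\cA E$.
\end{proposition}

\begin{proof}
Put $E_0=F_0=E$.
By Lemma~\ref{lem projections}(3), we can successively choose orthogonal and equivalent nonzero projections $E_{n+1},F_{n+1}\leqslant F_n$ with $\cl{E_n}=\cl{F_n}\leqslant3\cl{E_{n+1}}$.
Then $E_1,E_2,\dots$ are mutually orthogonal, and there are contractions $W_{n,k}\in E_{n+1}\cA E_n$ with $\sum_{k=1}^3W_{n,k}^*W_{n,k}=E_n$.

By taking real and imaginary parts and scaling, it suffices to write a self-adjoint contraction $H_0\in E\cA E\cap\cA_0$ as a sum of $393$ commutators.
Given a self-adjoint contraction $H_n\in E_n\cA E_n\cap\cA_0$, Lemma~\ref{lem rounding} gives contractions $V_{n,i}$ and $K_n=K_n^*$ in $E_n\cA E_n$ with $7H_n=\sum_i[V_{n,i}^*,V_{n,i}]+2K_n$.
Define the self-adjoint contraction
\begin{equation*}
	H_{n+1}=\frac13\sum_{k=1}^3W_{n,k}K_nW_{n,k}^*\in E_{n+1}\cA E_{n+1}.
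\end{equation*}
With $\theta=\frac67$, we have
\begin{equation*}
	H_n-\theta H_{n+1}=\frac17\sum_{i=1}^{128}[V_{n,i}^*,V_{n,i}]+\frac27\sum_{k=1}^3[W_{n,k}^*,W_{n,k}K_n].
\end{equation*}
In particular $H_{n+1}\in\cA_0$, so the construction continues.

Write the right-hand side as $\sum_{i=1}^{131}[X_{n,i},Y_{n,i}]$, where $X_{n,i}$ and $Y_{n,i}$ are contractions in $E\cA E$ that lie in the corner of $E_n+E_{n+1}$ when $n\geqslant1$.
Let $J$ run through the three sets $\{0\}$, $\{1,3,5,\dots\}$, and $\{2,4,6,\dots\}$.
Distinct indices in the same set give orthogonal corners, so
\begin{equation*}
	H_0=\sum_{n=0}^\infty\theta^n(H_n-\theta H_{n+1})
	=\sum_J\sum_{i=1}^{131}\Big[\sum_{n\in J}\theta^{n/2}X_{n,i},\ \sum_{n\in J}\theta^{n/2}Y_{n,i}\Big].
\end{equation*}
All the series converge absolutely in $E\cA E$, and there are $3\cdot131=393$ commutators.
\end{proof}

Both theorems follow from the two propositions.

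\begin{proof}[Proof of Theorem~\ref{thm trace}]
Clearly $\mathfrak c(\cA)\subseteq\cA_0$, and the only scalar in $\cA_0$ is $0$.
It remains to check the hypothesis of Proposition~\ref{prop N-to-1}.
If $\cA$ is a full matrix algebra, take $N=1$ and $P_1$ of rank one; then $P_1\cA P_1\cap\cA_0=\{0\}$.

If $\cA$ is infinite-dimensional, take $N=786$.
Repeated use of Lemma~\ref{lem projections}(3) gives mutually orthogonal and equivalent nonzero projections $P_1,\dots,P_N$ under any nonzero projection.
In particular $14\cl{P_1}\leqslant\cl I$, so Proposition~\ref{prop bounded} applies to $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm traceless}]
A simple unital purely infinite $C^*$-algebra $\cA$ is infinite-dimensional and has no tracial state.
It has real rank zero \cite{Zhang-PI}, and $P\precsim Q$ for all projections $P,Q\in\cA$ with $Q\ne0$ \cite{Cuntz}.
Thus $\cA_0=\cA$ and \eqref{eq C} holds.
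The second paragraph of the preceding proof applies unchanged, so every nonscalar element is a commutator by Proposition~\ref{prop N-to-1}.
Finally, $0$ is a commutator, and no other scalar is one by the Wintner--Wielandt theorem \cite{Wielandt,Wintner}.
\end{proof}

\end{document}
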